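# A Short Soundness Proof for the Verification Game of Asynchronous HyperLTL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous HyperLTL (A-HLTL) compares executions of a reactive system that run at different speeds. Beutner and Finkbeiner verify $\forall^*\exists^*$ A-HLTL formulas with a game in which pointers move over bounded windows of states. Their main theorem is that a win for the verifier implies the formula. We give a simpler proof of this theorem, for all systems, all $\forall^*\exists^*$ formulas, and all window bounds. We label each window cell with the finite path that leads to it. Each pointer then walks down the computation tree, and this walk supplies both a witness trace and its stuttering. No case distinction on the quantifier prefix and no accounting of window shifts is needed. The same labels give a short proof that the game is complete for rectangle closed invariants.

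## 1 Introduction

Hyperproperties [6] are requirements on several executions of a system at once. HyperLTL [5] expresses them by quantifying over traces, which it reads in lock-step. A-HLTL [2] also quantifies over *stutterings* of traces. For example,

$$\forall\pi_1.\forall\pi_2.\ \exists\beta_1\blacktriangleright\pi_1.\ \exists\beta_2\blacktriangleright\pi_2.\ \Box(o_{\beta_1}=o_{\beta_2})$$

says that any two executions can be slowed down so that their outputs always agree.

**Game-Based Verification.** Model checking A-HLTL is undecidable [2]. Beutner and Finkbeiner [4] approximate it by a game in which a refuter builds the universal traces and stutterings step by step, while a verifier builds the existential ones. The game keeps only a bounded window of each trace and represents stutterings by pointers into these windows. The method rests on their soundness theorem: if the verifier wins, the formula holds.

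**Proving Soundness.** The proof in [4, Appendix B], the only one we know of, has separate cases for formulas with and without universal stutterings. Both cases simulate the verifier's strategy using counters synchronized with the window shifts. Witness paths are assembled from the cells that leave the windows, whereas witness stutterings are read from the pointers. One must then check that these two constructions fit together. The case with universal stutterings also requires a reduction to one such stuttering per trace.

We define the witness path from the pointers themselves. A pointer then reads a stuttering of its path by construction. It remains to see that two pointers in one window define the same path, which follows from comparing prefixes.

**Structure and Contributions.** Section 2 illustrates the idea, and Sections 3 and 4 fix notation. Our contributions are: **(1)** a uniform proof of the soundness theorem (Section 5); and **(2)** a short proof of completeness for rectangle closed invariants, which include the admissible formulas of [4] (Section 6). The game and both theorems are due to [4]. Our proofs rely only on the definitions.

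## 2 Overview

Consider a system with states $a$ and $b$, initial state $a$, and all four transitions. We follow one window, with bound $Z=2$, that carries two pointers $\beta$ and $\gamma$. In each round, the window is trimmed, a state is appended, and some pointers advance. We label a new cell with the label of its left neighbor followed by the new state. A play may start as follows.

| Time | States in the window | Labels | Label at $\beta$ | Label at $\gamma$ |
|---|---|---|---|---|
| 0 | $a$ | $a$ | $a$ | $a$ |
| 1 | $a,b$ | $a,\ ab$ | $ab$ | $a$ |
| 2 | $a,b,a$ | $a,\ ab,\ aba$ | $ab$ | $a$ |
| 3 | $a,b,b$ | $a,\ ab,\ abb$ | $abb$ | $ab$ |
| 4 | $b,b,a$ | $ab,\ abb,\ abba$ | $abb$ | $abb$ |

The window is awkward to track. It loses cells at both ends, and the cell $aba$ is withdrawn and replaced by $abb$. The last two columns are much simpler. Each is a growing sequence of finite paths, and in each row one entry is a prefix of the other. If both pointers keep advancing, the columns therefore converge to the same infinite path. This path is our witness.

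## 3 Preliminaries

**Transition Systems.** A transition system $\mathcal T=(S,s_0,\kappa,\ell)$ has a possibly infinite state set $S$ and an initial state $s_0$. Each state $s$ has a nonempty successor set $\kappa(s)$ and an assignment $\ell(s)$ of values to the system variables. A *path* is a sequence $p\in S^\omega$ with $p(0)=s_0$ and $p(m+1)\in\kappa(p(m))$ for all $m$. Its *trace* is $\ell\circ p$. A *history* is a nonempty finite prefix of a path.

**Stuttering.** A *schedule* is a map $f:\mathbb N\to\mathbb N$ with $f(0)=0$ and $f(t+1)-f(t)\in\{0,1\}$ for all $t$. It is *fair* if it is unbounded. Thus the fair schedules are exactly the monotone surjections. The *fair stutterings* of a trace $\tau$ are the sequences $\tau\circ f$ with $f$ a fair schedule.

## 4 Asynchronous HyperLTL

We use the variant of A-HLTL from [4]. A formula has the form

$$\varphi=Q_1\pi_1\ldots Q_n\pi_n.\ Q'_1\beta_1\blacktriangleright\pi_{l_1}\ldots Q'_k\beta_k\blacktriangleright\pi_{l_k}.\ \psi,$$

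where each quantifier is $\forall$ or $\exists$. The variable $\pi_i$ ranges over the traces of $\mathcal T$. The variable $\beta_j$ ranges over the fair stutterings of its *base* $\pi_{l_j}$. The body $\psi$ is an LTL formula. Its atoms are first-order formulas, over a fixed theory, in variables $o_\beta$, where $o_\beta$ denotes the current value of the system variable $o$ on $\beta$. We write $\mathcal T\models\varphi$ if the resulting statement holds at time $0$.

The formula is $\forall^*\exists^*$ if all universal quantifiers precede all existential ones. In that case, every universal stuttering has a universal base. We omit trace variables that carry no stuttering, since they affect neither the formula's truth nor the winning condition below.

## 5 Game-Based Verification of A-HLTL

Fix $\mathcal T$, a $\forall^*\exists^*$ formula $\varphi$, and a bound $Z\ge1$. Sections 5.1 and 5.2 recall the game $\mathcal G_{\mathcal T,\varphi,Z}$ of [4]. Section 5.3 contains the proof.

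### 5.1 Game Vertices and Transition Rules

For each trace variable, a vertex stores a *window*: a sequence of cells, numbered from $0$, each containing a state. For each stuttering variable, it stores a *pointer* to a cell in the window of its base. It also stores the current stage, the set of pointers that have just advanced, and the state of an automaton described below.

In an initial vertex, each universal window contains some history of length $Z$, each existential window contains just $s_0$, and all pointers are at cell $0$. No pointer has advanced, and the automaton is in its initial state. Each round $t=0,1,\ldots$ has three stages.

1. **Update stage.** If two pointers in one window are at distance at least $Z$, the play enters an error sink. Otherwise, the automaton takes a step and the record of advanced pointers is cleared. Each window then loses its first cell if no pointer is on it, and is truncated to its first $Z$ remaining cells. Pointers are renumbered so that they stay on their cells.
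2. **$\forall$-stage.** The refuter appends to each universal window a successor of its last state. It then advances any set of universal pointers by one cell.
3. **$\exists$-stage.** The verifier does the same for the existential windows and pointers.

These rules are well defined. Before an update, all pointers have index at most $Z$. If the first cell is removed, their indices drop below $Z$. If it stays, some pointer has index $0$, so the error test keeps the others below $Z$. Hence no cell carrying a pointer is deleted. Moreover, each window gains a cell before its pointers advance.

### 5.2 Acceptance and Fairness

*Time $t$* is the start of round $t$. In an error-free play, let $r_\beta(t)$ be the assignment $\ell(s)$ of the state $s$ under pointer $\beta$ at time $t$. Let $x_\beta(t)$ be the number of advances of $\beta$ before time $t$. Then $x_\beta$ is a schedule, and we call $\beta$ *fair* if $x_\beta$ is fair.

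The deterministic Büchi or parity automaton reads the truth values of the atoms of $\psi$ under the pointers, together with the record of advances. Its only role is to express the following winning condition.

> **(Win)** The play avoids the error sink. Moreover, if all universal pointers are fair, then all pointers are fair and $(r_\beta)_\beta$ satisfies $\psi$.

The verifier *wins the game* if it can enforce (Win) from every initial vertex. Strategies may use memory.

### 5.3 Soundness

**Theorem 1 (Soundness).** *For every transition system $\mathcal T$, every $\forall^*\exists^*$ A-HLTL formula $\varphi$, and every $Z\ge1$: if the verifier wins $\mathcal G_{\mathcal T,\varphi,Z}$, then $\mathcal T\models\varphi$.*

**Histories.** As a play unfolds, we give each cell a permanent label. The cells of an initial window are labeled with the successive nonempty prefixes of that window. A cell with state $s$ that is appended behind a cell labeled $h$ is labeled $hs$. Each label is thus a history ending in the cell's state. Cells are deleted only at the ends of a window, so at all times:

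$$\text{within a window, each label extends its left neighbor's label by one state.}\tag{$*$}$$

Let $h_\beta(t)$ be the label under $\beta$ at time $t$.

**Lemma 2.** *In an error-free play, the labels $h_\beta(t)$ of a fair pointer $\beta$ converge to a path $p_\beta$, and $r_\beta=\ell\circ p_\beta\circ x_\beta$. Fair pointers with the same base have the same limit.*

*Proof.* We have $h_\beta(0)=s_0$. By $(*)$, the label under $\beta$ grows by one state when $\beta$ advances, and otherwise it is unchanged. The labels $h_\beta(t)$ therefore form a prefix chain of histories with lengths $x_\beta(t)+1\to\infty$. Their limit is a path $p_\beta$, and the state under $\beta$ at time $t$ is $p_\beta(x_\beta(t))$.

If $\beta$ and $\gamma$ share a window, then by $(*)$ one of $h_\beta(t)$ and $h_\gamma(t)$ is a prefix of the other. Both lengths tend to infinity, so $p_\beta=p_\gamma$. ∎

*Proof of Theorem 1.* Fix arbitrary values for the universal variables. They are given by a path $p_\pi$ for each universal $\pi$ and a fair schedule $f_\beta$ for each universal $\beta$.

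Start from the initial vertex whose universal windows contain the first $Z$ states of the paths $p_\pi$. The verifier follows a winning strategy. In round $t$, the refuter plays as follows.

- In each universal window $\pi$, it appends the state that follows the last cell's label on $p_\pi$.
- It advances a universal pointer $\beta$ exactly when $f_\beta(t+1)>f_\beta(t)$.

By induction, all labels in a universal window $\pi$ are prefixes of $p_\pi$, so these moves are defined and legal.

Every universal pointer has $x_\beta=f_\beta$ and is therefore fair. By (Win), the play is error-free, all pointers are fair, and $(r_\beta)_\beta$ satisfies $\psi$. By Lemma 2, the pointers of each window have a common limit path, and each $r_\beta$ is a fair stuttering of that path's trace.

For a universal window $\pi$, the limit is $p_\pi$, because all its labels are prefixes of $p_\pi$. For a universal $\beta$ with base $\pi$, we thus get $r_\beta=\ell\circ p_\pi\circ f_\beta$, which is the prescribed stuttering. Hence the limits of the existential windows, and the sequences $r_\beta$ of the existential pointers, are the required witnesses. ∎

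**Remark.** The proof does not depend on when cells are discarded. It applies unchanged to any update rule that removes only pointer-free cells from the ends of windows, including rules with unbounded windows or with a different bound for each trace.

## 6 Completeness

The converse of Theorem 1 fails in general. For example, the refuter wins the game for the valid formula $\forall\pi.\forall\beta\blacktriangleright\pi.\forall\gamma\blacktriangleright\pi.\ \mathit{true}$ by advancing only $\beta$. (This works for every $\mathcal T$ and $Z$. The completeness statement for terminating systems in [4, Section 6.2] therefore needs a restriction; its proof considers only formulas without universal stutterings.) We now prove the converse for the fragment of [4, Sections 6.3 and 6.4].

A first-order formula $\theta$ over two stuttering variables defines a relation on pairs of assignments. It is *rectangle closed* if $\theta(A,B)$, $\theta(C,B)$, and $\theta(A,D)$ together imply $\theta(C,D)$. A *rectangle closed invariant* is a formula

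$$\forall\pi_1\ldots\forall\pi_n.\ \exists\beta_1\blacktriangleright\pi_1\ldots\exists\beta_n\blacktriangleright\pi_n.\ \psi.$$

Here $\psi$ is a Boolean combination of non-temporal formulas and one positive occurrence of $\Box I$, where $I$ is a conjunction of rectangle closed formulas. The admissible formulas of [4] are the case in which all conjuncts have the form $o_{\beta_i}=o_{\beta_j}$.

**Theorem 3.** *For every transition system $\mathcal T$ and every rectangle closed invariant $\varphi$, the verifier wins $\mathcal G_{\mathcal T,\varphi,1}$ if and only if $\mathcal T\models\varphi$.*

**Colors.** Write $\theta(s,s')$ for $\theta(\ell(s),\ell(s'))$. We use the classical description of such relations [11], and include its proof.

**Lemma 4.** *If $\theta$ is rectangle closed, there are maps $c,d$ on $S$ such that $\theta(s,s')$ holds exactly when $c(s)=d(s')$.*

*Proof.* Put $c(s)=\{s'\mid\theta(s,s')\}$. By rectangle closure, two of these sets that intersect are equal. Let $d(s')$ be the unique such set containing $s'$, or a fresh symbol if there is none. ∎

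*Proof of Theorem 3.* One direction is Theorem 1. For the other, assume $\mathcal T\models\varphi$. Each window has one pointer, so no error can occur. We abbreviate $x_{\beta_i}$ to $x_i$.

All stutterings start with $\ell(s_0)$, so the non-temporal parts of $\psi$ have fixed truth values. Thus $\psi$ reduces to *false*, *true*, or $\Box I$. The first case contradicts $\mathcal T\models\varphi$. In the second, the verifier wins by always advancing all pointers. In the third, $I$ holds at time $0$, and we proceed as follows.

*The strategy.* In the $\exists$-stage, window $i$ contains the current state and a successor *offered* by the refuter. A set $M\subseteq\{1,\ldots,n\}$ is *safe* if $I$ holds after advancing exactly the pointers in $M$. As in [4], the verifier picks an inclusion-maximal safe set. The empty set is safe whenever $I$ currently holds, so this positional strategy maintains $I$ forever. It remains to show that all pointers are fair.

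*Enlarging a move.* Suppose that, in some play, the set $J$ of unfair pointers is nonempty. Choose a round $t_0$ from which on no pointer in $J$ advances, and let $M$ be the verifier's move in that round. Define paths as follows.

- For $i\notin J$, let $p_i$ be the limit from Lemma 2.
- For $i\in J$, let $p_i$ be any path that begins with $h_{\beta_i}(t_0)$ followed by the state offered in round $t_0$.

In both cases, pointer $i$ reads the state $p_i(x_i(t))$ at every time $t$.

Since $\mathcal T\models\varphi$, there are fair schedules $y_1,\ldots,y_n$ under which these paths satisfy $\Box I$. Let $t_1$ be the first time at which

$$K=\{i\in J\mid y_i(t_1)>x_i(t_0)\}$$

is nonempty. For $i\in K$, we have $y_i(t_1)=x_i(t_0)+1$, so $p_i(y_i(t_1))$ is the state offered in round $t_0$. We claim that $M\cup K$ is safe in that round. As $M\cap K=\emptyset$, this contradicts maximality.

*Safety of the larger move.* Consider a conjunct $\theta$ of $I$, over $\beta_i$ and $\beta_j$. If neither index is in $K$, then $\theta$ holds because $M$ is safe. If both are in $K$, it holds because the schedules $y$ satisfy $I$ at time $t_1$.

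In the remaining case, take $c,d$ from Lemma 4, and assume by symmetry that $i\in K$ and $j\notin K$. There is a time $u\ge t_0$ with $y_j(t_1)\le x_j(u)$: take $u=t_0$ if $j\in J$, and a sufficiently large $u$ otherwise.

Let $N(m)$ count the changes of $c$-color along $p_i(0),\ldots,p_i(m)$. Let $N'(m)$ count the changes of $d$-color along $p_j(0),\ldots,p_j(m)$. Schedules that keep $\theta$ true produce identical color sequences on the two paths. Hence, for all $t$,

$$N(x_i(t))=N'(x_j(t))\qquad\text{and}\qquad N(y_i(t))=N'(y_j(t)).$$

Since $N'$ is monotone and pointer $i$ rests from time $t_0$ on,

$$N(x_i(t_0)+1)=N(y_i(t_1))=N'(y_j(t_1))\le N'(x_j(u))=N(x_i(u))=N(x_i(t_0)).$$

So the state offered to pointer $i$ has the same color as its current state. Advancing $i$ in addition to $M$ therefore preserves $\theta$. This proves the claim, so all pointers are fair and the verifier wins. ∎

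## 7 Related Work

**Verification of A-HLTL.** Baumeister et al. [2] introduced the logic, proved model checking undecidable, and identified decidable fragments. Regaud and Zimmermann [10] showed that model checking is equivalent to truth in second-order arithmetic. The closest work to ours is [4], whose two theorems we reprove.

**Games and Histories.** Playing fixed universal traces against a winning strategy is the usual route to soundness. It underlies the synchronous approach of Coenen et al. [7] and is also used in [4]. Windows resemble the buffers in the simulation games of Hutagalung, Lange, and Lozes [8]. Our labels are history variables in the sense of Abadi and Lamport [1], or equivalently states of the unfolding used by Lynch and Vaandrager [9]. Our contribution is to attach them to window cells and take limits along pointers, which makes the update rule irrelevant to soundness.

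**Greedy Alignment.** The view of invariants as sequences of colors comes from [2]. Advancing whenever it is safe appears in [3], and the maximal safe set is the strategy of [4]. The fairness of that strategy is argued informally in [4, Appendix F], in terms of fixed paths. In the game, however, the refuter may change its offer whenever a pointer waits. Our counting argument covers this, because it uses the offers to unfair pointers from one round only. It also avoids the lemma of [4] that safe sets are closed under union. Rectangle closed relations are Riguet's difunctional relations [11].

## 8 Conclusion

Once cells carry their histories, each fair pointer describes a path together with a stuttering of it, and pointers in one window describe the same path. Soundness of the A-HLTL game follows directly. For rectangle closed invariants, counting color changes along these paths gives completeness.
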